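\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ob}{\mathord{[}}
\newcommand{\cb}[1]{\mathord{]}_{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\mk}{\mathord{\vdash}}
\newcommand{\reds}{\twoheadrightarrow}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Lead}{Lead}
\DeclareMathOperator{\End}{End}

\title{Every computable monoid has a convergent presentation\\ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Squier showed that a monoid with a decidable word problem need not have a
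  finite convergent presentation. We show that rewriting string diagrams has
  no such limitation. A monoid is the endomorphism monoid of a 1-morphism in a
  2-category with a finite convergent presentation if and only if it is
  computable. In particular, a finitely generated monoid has a decidable word
  problem exactly when it arises in this way. Three parallel wires suffice,
  and the construction also applies to monoidal categories and to double
  categories.
\end{abstract}

\section*{Introduction}

String diagrams turn the axioms of a 2-category into deformations of planar
pictures. When no other equations are imposed, equality of diagrams can be
decided efficiently~\citep{dv}, and \citet{delpeuch} studies the corresponding
problem for free double categories through a translation to 2-categories. Most
structures met in practice do have equations between their generators, and their
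word problem can then be undecidable. The main general tool in that case is
rewriting. One looks for finitely many oriented equations which terminate and are
confluent, that is, for a \emph{finite convergent presentation}, and one compares
normal forms. This method was extended from words to diagrams by \citet{burroni}
and \citet{lafont} and is now a theory of its own~\citep{polygraphs}.

It is natural to ask whether the method is universal. For monoids the question is
due to Jantzen: does every finitely presented monoid with a decidable word
problem have a finite convergent presentation? \citet{kn} showed that one may have
to change the generators, and \citet{squier} showed that the answer is no. A
monoid with such a presentation must be of homological type $\mathrm{FP}_3$, and
decidability does not imply this. Squier's theorem is one of the motivations
given by \citet{delpeuch} for studying word problems in category theory.

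We show that the answer becomes positive when the elements of the monoid are
represented by string diagrams. Every finitely generated monoid with a decidable
word problem is isomorphic to the monoid of 2-cells $X \Rightarrow X$, for a
1-morphism $X$ in a 2-category with a finite convergent presentation. More
generally, the monoids of this form are exactly the computable ones
(Theorem~\ref{thm:main}). This characterizes decidability by rewriting. It also
shows that no analogue of Squier's condition constrains these endomorphism
monoids.

Several earlier results come close. \citet{bauer} solves decidable word problems
by applying several rewriting systems in succession. Whether every such monoid at
least embeds in a monoid with a single finite convergent presentation is an old
question~\citep[see][]{ok}, which to our knowledge is still open; our theorem is
a two-dimensional answer to it. \citet{bt} specify every computable algebra by a
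finite convergent term rewriting system with auxiliary operations. There the
product is a function symbol evaluated on closed terms, whereas for us it has to
be the composition of the ambient structure. Decidability of the word problem also
has characterizations by embeddings in simple groups~\citep{bh}, which can now be
taken of type $F_\infty$~\citep{openai}, but these do not come with rewriting
systems. In dimension two, \citet{lafont} observed that finitely many rules can
overlap in infinitely many ways, and \citet{gm} used this to give a finite
convergent presentation which is not of finite derivation type. The same
phenomenon occurs for rewriting modulo commutation~\citep{no}. Our construction
rests on it. From \citet{bo} we borrow the use of Turing machines which halt from
every configuration.

The idea is as follows. Computing a product with rewriting rules is easy. The
difficulty is that confluence must hold for all diagrams, including those in which
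the data are cut off by the boundary. Given three adjacent pieces of data, one may
begin by multiplying the first two or the last two. Only associativity reconciles
these choices, and the rules can exploit it only if the three pieces are present
in full. In a word, two overlapping redexes occupy a factor of bounded length, so
nothing guarantees this. In a diagram, two redexes can overlap on one wire and
enclose an arbitrary amount of data on another. We arrange that the only conflict
which needs associativity is of this kind.

\begin{figure}[H]
  \centering
  \begin{tikzpicture}[xscale=1.2,yscale=.7,
      box/.style={draw,fill=white,minimum height=4.5mm,inner sep=1.5pt},
      one/.style={box,minimum width=7mm},
      two/.style={box,minimum width=19mm}]
    \foreach \x in {0,1,2} \draw (\x,.7) -- (\x,-6.7);
    \node[one,fill=blue!20] at (0,0) {$L$};
    \node[two,fill=blue!20] at (1.5,0) {$\ob$};
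    \node[two,fill=blue!20] at (.5,-1) {$C$};
    \node[one,dashed] at (2,-1) {$w$};
    \node[two,dashed] at (1.5,-2) {$\cb{2}$};
    \node[one,fill=violet!35] at (0,-2.5) {$L$};
    \node[two,dashed] at (1.5,-3) {$\ob$};
    \node[two,fill=red!20] at (.5,-4) {$C$};
    \node[one,dashed] at (2,-4) {$w'$};
    \node[two,fill=red!20] at (1.5,-5) {$\cb{3}$};
    \node[one,fill=red!20] at (2,-6) {$\gamma$};
  \end{tikzpicture}
  \caption{A blue redex and a red redex which share the second $L$. The dashed
    cells belong to neither, but the types of the wires force all the data between
    the two redexes to be present.}
  \label{fig:overlap}
\end{figure}

Section~\ref{sec:presentations} fixes the definitions.
Sections~\ref{sec:signature} and~\ref{sec:rules} construct the presentation, and
Section~\ref{sec:convergence} proves that it is convergent. We draw the
consequences for the word problem in Section~\ref{sec:word-problem}.

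\section{Convergent presentations} \label{sec:presentations}

All 2-categories are strict. We write vertical composition by juxtaposition, with
the top factor first, and horizontal composition by $\otimes$.

\begin{definition}
  A \textbf{finite presentation} of a 2-category consists of finite sets of
  objects, generating 1-morphisms and generating 2-cells, together with a finite
  set of \textbf{rules} $\ell \to r$. Here $\ell$ and $r$ are parallel 2-cells of
  the free 2-category on the generators, whose 2-cells we call \textbf{diagrams}.
  The 2-category presented is the quotient by the equations $\ell = r$.
\end{definition}

These are the finite 3-polygraphs of \citet{polygraphs}.

\begin{definition}
  We write $\phi \to \psi$ when there is a rule $\ell \to r$ such that
  \[
    \phi = \kappa\,(1_f \otimes \ell \otimes 1_g)\,\kappa'
    \qquad\text{and}\qquad
    \psi = \kappa\,(1_f \otimes r \otimes 1_g)\,\kappa'
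  \]
  in the free 2-category, and $\reds$ for the reflexive and transitive closure of
  $\to$. The presentation is \textbf{terminating} if there is no infinite sequence
  of steps. It is \textbf{confluent} if any two reducts of a diagram have a common
  reduct, and \textbf{convergent} if it is both.
\end{definition}

In a convergent presentation, each 2-cell is represented by a unique irreducible
diagram, its normal form. For a 1-morphism $X$, we write $\End(X)$ for the monoid
of 2-cells $X \Rightarrow X$ in the 2-category presented.

\begin{definition}
  A monoid is \textbf{computable} if it is finite, or isomorphic to $(\N, *, 0)$
  for a computable operation $*$.
\end{definition}

A finitely generated monoid is computable if and only if its word problem is
decidable. Indeed, given a solution to the word problem, one can list the words
and discard those which are equal to an earlier one. Conversely, words can be
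evaluated in $(\N,*,0)$.

\begin{lemma} \label{lemma:easy}
  For any 1-morphism $X$ in a 2-category with a finite convergent presentation,
  $\End(X)$ is computable.
\end{lemma}

\begin{proof}
  A diagram is a sequence of whiskered generators, taken up to exchanges of
  consecutive terms~\citep{dv}. Exchanges preserve the domain and the length, and
  there are finitely many sequences with a given domain and length. So we can list
  all the sequences which represent a given diagram. A rule applies exactly when
  one of them contains a whiskered copy of its left-hand side as consecutive
  terms. Normal forms are therefore computable. If $\End(X)$ is infinite, we number
  its elements by listing their normal forms without repetition, starting with
  that of the identity.
\end{proof}

\section{A signature on three wires} \label{sec:signature}

We now fix a computable operation $*$ on $\N$ with two-sided unit $0$. We do not
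assume that it is associative until Lemma~\ref{lemma:confluence}. The operation
will be computed by a Turing machine, chosen with the following result. Our
machines are deterministic and have a two-way infinite tape with blank symbol $B$.
Each instruction prints a symbol, moves right or moves left.

\begin{lemma}[\citealp{davis}] \label{lemma:davis}
  For every total computable function $f$ of $d$ positive integers, there is a
  Turing machine with the following properties.
  \begin{itemize}
  \item Started in its initial state $z_0$ on the first symbol of
    $1^{n_1} B \cdots B 1^{n_d}$, it halts with exactly $f(n_1,\dots,n_d)$
    symbols $1$ on the tape.
  \item It halts when started in any state, at any position, on any tape with
    finitely many non-blank symbols.
  \end{itemize}
\end{lemma}

We fix such a machine for $f(m,n) = m * n$.

\begin{definition}
  Our signature has four objects $0,1,2,3$. The generating 1-morphisms from $j-1$
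  to $j$ are called the \textbf{types of wire $j$}. They are
  \[
    x_1, c, c' \ \text{ for wire 1}, \qquad
    x_2, o, i, i' \ \text{ for wire 2}, \qquad
    x_3, p, p', q_0, q_1, q_2, q_3, u, v \ \text{ for wire 3}.
  \]
  We put $X = x_1 x_2 x_3$ and $Y = c\,o\,p$. The generating 2-cells, called
  \textbf{letters}, are listed below. In the table, $0 \leq k \leq 3$, the symbol
  $t$ ranges over the tape alphabet and $z$ ranges over the states of the machine.
  \[
  \renewcommand{\arraystretch}{1.2}
  \begin{array}{l|l|l}
    \text{name} & \text{wires} & \text{letters} \\ \hline
    \text{flags} & 1 & L, F : c \Rightarrow c' \\
    \text{coupler} & 1,2 & C : c'\,i \Rightarrow c\,i' \\
    \text{dummy coupler} & 2 & D : i \Rightarrow i' \\
    \text{opening bracket} & 2,3 & \ob : o\,p \Rightarrow i\,q_0 \\
    \text{idle closing brackets} & 2,3 &
      \cb{k} : i' q_k \Rightarrow o\,p \ \ (k \text{ even}), \quad
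      \cb{k} : i' q_k \Rightarrow o\,p' \ \ (k \text{ odd}) \\
    \text{busy closing bracket} & 2,3 & \cb{\bullet} : i' v \Rightarrow o\,p \\
    \text{outer letters} & 3 &
      \alpha : p \Rightarrow p', \quad \beta : p' \Rightarrow p', \quad
      \gamma : p' \Rightarrow p \\
    \text{inner letters} & 3 &
      \alpha_0 : q_0 \Rightarrow q_1, \quad \beta_1 : q_1 \Rightarrow q_1, \quad
      \gamma_1 : q_1 \Rightarrow q_2, \\
      & & \alpha_2 : q_2 \Rightarrow q_3, \quad \beta_3 : q_3 \Rightarrow q_3 \\
    \text{tape letters} & 3 &
      \mk : q_0 \Rightarrow u, \quad t^+ : u \Rightarrow u, \quad
      t^- : v \Rightarrow v \\
    \text{heads} & 3 &
      h_k : q_k \Rightarrow v, \quad z, \rho : u \Rightarrow v, \quad
      g_0 : q_0 \Rightarrow v, \quad g_1 : q_1 \Rightarrow v \\
    \text{ends} & 1,2,3 & O : X \Rightarrow Y, \quad Z : Y \Rightarrow X
  \end{array}
  \]
\end{definition}

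An inner letter is written $y_k : q_k \Rightarrow q_{k'}$ and is regarded as a copy
of the outer letter $y$.

Each letter has its domain and its codomain on the same wires. So a diagram is a
well-typed word of letters with a given domain, taken up to commutation of adjacent
letters which have no wire in common. It is determined by its domain and by the
sequence of letters along each wire: if two words have the same sequences, the
first letter of one can be commuted to the front of the other, and we conclude by
induction. A diagram on fewer than three wires can be whiskered to three wires
without changing its reductions, so we only consider diagrams on all three.

\begin{definition}
  A \textbf{block} of a diagram consists of an opening bracket, the next closing
  bracket, the letters between them on wires 2 and 3, and, if these include a $C$,
  the flag which precedes it on wire 1. Its \textbf{content} is the part of wire 3
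  between the brackets. It is \textbf{idle} or \textbf{busy} according to its closing
  bracket.
\end{definition}

The types force exactly one of $C$ and $D$ to occur between the brackets. There are
thus three kinds of blocks:
\[
  \underbrace{L\,\ob\,C\,w\,\cb{}}_{\textbf{leader}} \qquad\qquad
  \underbrace{F\,\ob\,C\,w\,\cb{}}_{\textbf{follower}} \qquad\qquad
  \underbrace{\ob\,D\,w\,\cb{}}_{\textbf{detached}}
\]
The content of an idle block consists of inner letters. The content of a busy block
contains exactly one head, since a head is the only way to reach type $v$ and
$\cb{\bullet}$ is the only way to leave it. At the top and at the bottom of a
diagram, a block may be \textbf{incomplete}: some of its letters are missing, and
it may be reduced to a flag.

\begin{lemma} \label{lemma:standard}
  Every diagram is represented by a \textbf{standard word}. This is a concatenation
  of letters $O$ and $Z$, outer letters and blocks written as above, possibly with
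  incomplete blocks at its two ends.
\end{lemma}

\begin{proof}
  List the letters of wire 3 in order. Insert each $C$ or $D$ just after the opening
  bracket which precedes it on wire 2, and the flag of a $C$ just before that
  bracket. A $C$ or $D$ with no bracket before it goes at the beginning, after its
  flag if it has one. A flag with no $C$ after it goes at the end. Letters shared by
  two wires occur in the same order on both, so this word induces the correct
  sequence on every wire.
\end{proof}

It remains to say how numbers are stored.

\begin{definition}
  The \textbf{code} of $n \geq 1$ is $\code{n} = \alpha\beta^{n-1}\gamma$, and
  $\code{0}$ is the empty word. A \textbf{path} is a well-typed word of outer
  letters with domain $p$. It can be written uniquely as
  \[
    w = \code{n_1} \cdots \code{n_d}\,\pi,
  \]
  where all $n_j \geq 1$ and $\pi$ is empty or of the form $\alpha\beta^e$ with
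  $e \geq 0$. The path is \textbf{reduced} if $d \leq 1$. We put
  $\red(w) = \code{n_1 * \cdots * n_d}\,\pi$, where the product is bracketed from the
  left and the empty product is $0$.
\end{definition}

Dropping the indices of inner letters identifies the possible contents of idle
blocks with the reduced paths. We write $\Lead(w)$ for the idle leader whose content
is the reduced path $w$, and
\[
  E = L\,\ob\,C\,\cb{0}
\]
for the empty leader.

\section{The rules} \label{sec:rules}

A leader absorbs the outer letters below it and multiplies the codes as they arrive.
It also demotes the next leader, which then releases its content and disappears.
In the following rules, $y_k : q_k \Rightarrow q_{k'}$ ranges over the inner letters.
\begin{align}
  L\,\ob\,C\,L &\to L\,\ob\,C\,F \label{r:demote} \\
  F\,C &\to D \label{r:detach} \\
  L\,C\,\cb{k}\,y \to L\,C\,y_k\,\cb{k'}, \qquad
  L\,C\,\cb{3}\,\gamma &\to L\,C\,h_3\,\cb{\bullet} \label{r:absorb} \\
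  D\,y_k\,\cb{k'} &\to D\,\cb{k}\,y \label{r:emit} \\
  \ob\,D\,\cb{0} &\to 1 \label{r:erase}
\end{align}
The second rule in~\eqref{r:absorb} \textbf{calls the machine}. The next rules make
$O$ and $Z$ a splitting of $E$, so that the unit of the monoid becomes an identity
2-cell.
\begin{align}
  Z\,O &\to E \label{r:ZO} \\
  O\,Z &\to 1 \label{r:OZ} \\
  O\,E &\to O \label{r:OE} \\
  E\,Z &\to Z \label{r:EZ} \\
  O\,F &\to O\,L \label{r:OF} \\
  O\,\ob\,D &\to O\,L\,\ob\,C \label{r:OD} \\
  O\,\alpha &\to O \Lead(\alpha) \label{r:Oa}
\end{align}

Finally there are the \textbf{machine rules}, in three groups. The first group loads
the content on the tape. With $\bar\alpha = \bar\beta = 1$ and $\bar\gamma = B$, its
rules are
\[
  y_k\,h_{k'} \to h_k\,\bar{y}^-, \qquad h_0 \to \mk\,z_0 .
\]
The second group runs the machine, the head being written just before the scanned
symbol. It contains $z\,\cb{\bullet} \to z\,B^-\,\cb{\bullet}$ for every state $z$,
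and the following rules for every state $z$ and symbol $t$:
\[
\begin{array}{ll}
  z\,t^- \to z'\,s^- & \text{if the machine prints $s$ and enters $z'$,} \\
  z\,t^- \to t^+ z' & \text{if it moves right and enters $z'$,} \\
  s^+ z\,t^- \to z' s^- t^- \ \text{ (all $s$)}, \quad
    \mk\,z\,t^- \to \mk\,z' B^- t^- & \text{if it moves left and enters $z'$,} \\
  z\,t^- \to \rho\,t^- & \text{if it halts.}
\end{array}
\]
The third group returns to the top of the tape and counts the symbols $1$:
\begin{gather*}
  t^+ \rho \to \rho\,t^-, \qquad \mk\,\rho \to g_0, \qquad
  g_0\,1^- \to \alpha_0\,g_1, \qquad g_1\,1^- \to \beta_1\,g_1, \\
  g_k\,t^- \to g_k \ \ (k = 0,1;\ t \neq 1), \qquad
  g_0\,\cb{\bullet} \to \cb{0}, \qquad g_1\,\cb{\bullet} \to \gamma_1\,\cb{2}.
\end{gather*}
This is a finite set of rules. In each of them the two sides are parallel, and the
right-hand side only has letters on wires where the left-hand side has some.

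In general, a pattern can be visible along each wire of a diagram without being a
factor of it. We first check that this does not happen for our rules.

\begin{definition}
  An \textbf{occurrence} of a rule in a diagram is a copy of the letters of its
  left-hand side such that, on each wire, these letters are consecutive and in the
  same order as in the left-hand side.
\end{definition}

\begin{lemma} \label{lemma:occurrence}
  Rewriting steps correspond to occurrences. A step replaces, on each wire, the
  letters of the occurrence by those of the right-hand side. Steps at two
  occurrences with no letter in common commute.
\end{lemma}

\begin{proof}
  A factor equal to a left-hand side is an occurrence. Conversely, take an
  occurrence and consider the standard word. For~\eqref{r:demote}
  and~\eqref{r:OF}, the last flag commutes with all the letters which separate it
  from the rest of the occurrence, since none of them is on wire 1.
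  For~\eqref{r:detach}, \eqref{r:absorb} and~\eqref{r:emit}, we use that flags
  commute with the opening bracket, and that flags, $C$ and $D$ commute with the
  content. For all other rules the letters are already adjacent. So every
  occurrence is a factor.

  Now take two disjoint occurrences. Rewriting one of them inserts no letter between
  two consecutive letters of the other, which is therefore still an occurrence. The
  two orders of rewriting give the same sequence on each wire.
\end{proof}

\begin{lemma} \label{lemma:machine}
  The machine rules have the following properties.
  \begin{enumerate}
  \item An occurrence of a machine rule shares no letter with any other occurrence.
  \item They reduce any complete busy block to an idle block whose content is a
    code. If the initial content is $\code{m}\alpha\beta^{n-1}$ followed by $h_3$,
    with $m, n \geq 1$, this code is $\code{m * n}$.
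  \item In any diagram, a head can only make finitely many steps.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The left-hand side of a machine rule consists of a head and some of its neighbours
  in the same block. A block has at most one head, and at most one rule fits this
  head and its neighbours. Rules \eqref{r:demote}--\eqref{r:Oa} have no head, tape
  letter or busy bracket in their left-hand sides, and the only inner letters there
  are followed by an idle bracket. This proves the first claim.

  In a complete busy block, the types ensure that some machine rule applies. A head
  $h_k$ moves up until it creates $\mk\,z_0$. A head $z$ then follows a run of the
  Turing machine from some configuration, and this run halts by
  Lemma~\ref{lemma:davis}. The head $\rho$ moves up to $\mk$, and the heads $g_0$ and
  $g_1$ move down to the closing bracket, leaving a code behind them. Starting from
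  $\code{m}\alpha\beta^{n-1}$, the tape is loaded with $1^m B 1^n$, so this code is
  $\code{m * n}$.

  An incomplete content containing a head can be extended to a complete one, in which
  the same steps are possible. The third claim follows.
\end{proof}

\begin{definition}
  A \textbf{segment} is a well-typed word with domain $Y$ made of complete blocks and
  outer letters. Its \textbf{path} is obtained by running the machine to completion
  in each busy block, and then replacing each block by its content.
\end{definition}

\begin{lemma} \label{lemma:evaluation}
  A segment which begins with a leader and has path $w$ reduces to
  $\Lead(\red(w))$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:machine} we may assume that all blocks are idle. Consider the
  second block, if there is one. If it is a leader, its flag comes right after the
  first $C$ on wire 1, so~\eqref{r:demote} makes it a follower. A follower is
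  detached by~\eqref{r:detach}. A detached block releases its content
  by~\eqref{r:emit} and is erased by~\eqref{r:erase}. These steps preserve the path.
  Repeating them, we reach a single leader followed by outer letters.

  Now let $w'$ be a reduced path and $y$ an outer letter such that $w'y$ is a path.
  If $w'y$ is reduced, then $\Lead(w')\,y \to \Lead(w'y)$ by~\eqref{r:absorb}.
  Otherwise $w'y = \code{m}\code{n}$ with $m,n \geq 1$, and calling the machine gives
  $\Lead(w')\,y \reds \Lead(\code{m*n})$. We absorb the outer letters one at a time
  in this way.
\end{proof}

\section{Convergence} \label{sec:convergence}

\begin{lemma} \label{lemma:termination}
  The presentation is terminating.
\end{lemma}

\begin{proof}
  Suppose that there is an infinite reduction. We show for each rule in turn that it
  is used finitely often. At each stage we discard an initial part of the reduction,
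  so that the rules already treated are no longer used.

  Rules~\eqref{r:ZO} and~\eqref{r:OZ} decrease the number of letters $O$, and no rule
  increases it. So they are used finitely often.

  Give weight $1$ to $h_2$ and $h_3$, weight $2$ to the other heads and to $\gamma$
  and $\gamma_1$, and weight $0$ to all other letters. No rule increases the total
  weight, and calling the machine decreases it. So there are finitely many calls.
  After the last one no new head appears, so there are finitely many machine steps by
  Lemma~\ref{lemma:machine}.

  Rules~\eqref{r:OD} and~\eqref{r:Oa} produce a leader which immediately follows an
  $O$ on all three wires. Such a leader cannot be demoted, because its flag does not
  follow a $C$. As long as it exists, neither rule applies again at that $O$. The
  leader produced by~\eqref{r:Oa} is not empty and its content can now only grow, so
  it is never removed. Hence~\eqref{r:Oa} is used at most once for each $O$.

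  From then on no opening bracket is created. Rules~\eqref{r:erase}, \eqref{r:OE}
  and~\eqref{r:EZ} each remove one, so they are used finitely often. After that no
  block is removed, and~\eqref{r:OD} is used at most once for each $O$. From then on
  no $C$ is created, so~\eqref{r:detach} is used finitely often.

  The sequence on wire 1 is now fixed, except for the values of the flags.
  Rule~\eqref{r:demote} turns $L$ into $F$ after a $C$, and~\eqref{r:OF} turns $F$
  into $L$ after an $O$. So each flag changes at most once.

  Only~\eqref{r:emit} and the first rule in~\eqref{r:absorb} remain. They move closing
  brackets through a fixed finite sequence of letters $\alpha,\beta,\gamma$, which
  only change between outer and inner. The bracket of a leader only moves down and
  that of a detached block only moves up. This cannot go on forever.
\end{proof}

\begin{lemma} \label{lemma:confluence}
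  If $*$ is associative, the presentation is confluent.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lemma:termination} and Newman's lemma, it is enough to show that any
  two steps from a diagram lead to a common reduct. By Lemmas~\ref{lemma:occurrence}
  and~\ref{lemma:machine}, we only need to consider distinct occurrences of rules
  \eqref{r:demote}--\eqref{r:Oa} which share a letter. An outer letter cannot be
  shared, since it follows a bracket in~\eqref{r:absorb} and an $O$ in~\eqref{r:Oa}.
  So the shared letter belongs to a leader, a follower or a detached block, or it is
  $O$ or $Z$.

  \medskip\noindent\emph{A letter of a leader is shared.} The rules concerned
  are~\eqref{r:demote}, \eqref{r:absorb}, \eqref{r:OE} and~\eqref{r:EZ}. Two
  occurrences of the same rule can only overlap for~\eqref{r:demote}.
  Rules~\eqref{r:absorb} and~\eqref{r:EZ} do not overlap, as they require different
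  letters after the closing bracket. The other cases are as follows.
  \begin{itemize}
  \item \eqref{r:demote} and~\eqref{r:demote}. A first leader can demote a second,
    which can demote a third. If the second is demoted first, we detach it. The flag
    of the third then follows the $C$ of the first, so it can be demoted. If the third
    is demoted first, we demote and detach the second. The results are equal.

  \item \eqref{r:demote} and~\eqref{r:absorb}, where the same leader demotes and
    absorbs. The shared letters $L$ and $C$ are changed by neither step, and the steps
    commute.

  \item \eqref{r:demote} and~\eqref{r:absorb}, where the leader which absorbs is the
    one being demoted. Figure~\ref{fig:overlap} shows an instance. The first occurrence
    contains the flag and the opening bracket of the upper leader. The second contains
    the closing bracket of the lower leader and an outer letter $y$. No $O$ or $Z$
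    separates the two leaders, as it would lie on wire 1 inside the first occurrence.
    So the factor of the standard word which runs from the upper leader to $y$ is a
    segment. Each step turns it into another segment beginning with a leader.
    Demotion preserves its path. Absorption either preserves the path or replaces two
    consecutive codes $\code{m}\code{n}$ by $\code{m*n}$. Since $*$ is associative, the
    two paths have the same image under $\red$, and Lemma~\ref{lemma:evaluation} gives a
    common reduct.

  \item \eqref{r:demote} and~\eqref{r:OE}. The flag of $E$ follows $O$, so $E$ is the
    leader which demotes. After the demotion we remove $E$ by~\eqref{r:OE} and restore
    the demoted flag by~\eqref{r:OF}. This has the same result as removing $E$ at once.

  \item \eqref{r:demote} and~\eqref{r:EZ}. The $C$ of $E$ is followed by $Z$, so $E$ is
    the leader being demoted. After the demotion, \eqref{r:detach} and~\eqref{r:erase}
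    remove it, as~\eqref{r:EZ} does.

  \item \eqref{r:absorb} and~\eqref{r:OE}. The overlap is $O\,E\,\alpha$. Its reducts are
    $O\Lead(\alpha)$ and $O\,\alpha$, which are related by~\eqref{r:Oa}.

  \item \eqref{r:OE} and~\eqref{r:EZ}. Both steps reduce $O\,E\,Z$ to $O\,Z$.
  \end{itemize}

  \noindent\emph{A letter of a follower is shared.} The rules are~\eqref{r:detach}
  and~\eqref{r:OF}. The standard word contains $O\,S\,F\,\ob\,C$, where $S$ is made of
  outer letters and detached blocks. The two reducts contain
  \[
    O\,S\,\ob\,D \qquad\text{and}\qquad O\,S\,L\,\ob\,C
  \]
  in its place. If $S$ is empty, \eqref{r:OD} reduces the first to the second. Otherwise
  $S$ begins with $\ob\,D$ or with $\alpha$, and we apply~\eqref{r:OD} or~\eqref{r:Oa} to
  both. This creates a leader just after $O$. In the second diagram it demotes the
  displayed $L$, and~\eqref{r:detach} then makes the two diagrams equal.

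  \medskip\noindent\emph{A letter of a detached block is shared.} The rules
  are~\eqref{r:emit}, \eqref{r:erase} and~\eqref{r:OD}. The first two do not overlap,
  because no inner letter has codomain $q_0$.
  \begin{itemize}
  \item \eqref{r:emit} and~\eqref{r:OD}. After releasing a letter, we apply~\eqref{r:OD}
    and absorb the letter again by the first rule in~\eqref{r:absorb}. This has the same
    result as applying~\eqref{r:OD} at once.
  \item \eqref{r:erase} and~\eqref{r:OD}. The reducts of $O\,\ob\,D\,\cb{0}$ are $O$ and
    $O\,E$, which are related by~\eqref{r:OE}.
  \end{itemize}

  \noindent\emph{A letter $O$ or $Z$ is shared.} Rules \eqref{r:OZ}--\eqref{r:Oa} require
  incompatible neighbours for a shared $O$ or $Z$, except for~\eqref{r:OF} together
  with~\eqref{r:OD} or~\eqref{r:Oa}. In that case, applying~\eqref{r:OF} first, then the
  other rule, and then~\eqref{r:demote} to the restored flag has the same result as
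  applying the other rule alone. It remains to overlap~\eqref{r:ZO} with each of
  \eqref{r:OZ}--\eqref{r:Oa}:
  \[
  \renewcommand{\arraystretch}{1.15}
  \begin{array}{l|l|l|l}
    \text{overlap} & \text{after \eqref{r:ZO}} & \text{after the other rule} &
      \text{common reduct} \\ \hline
    Z\,O\,Z & E\,Z & Z & Z \\
    O\,Z\,O & O\,E & O & O \\
    Z\,O\,E & E\,E & Z\,O & E \\
    E\,Z\,O & E\,E & Z\,O & E \\
    Z\,O\,F & E\,F & Z\,O\,L & E\,F \\
    Z\,O\,\ob\,D & E\,\ob\,D & Z\,O\,L\,\ob\,C & E\,\ob\,D \\
    Z\,O\,\alpha & E\,\alpha & Z\,O\Lead(\alpha) & \Lead(\alpha)
  \end{array}
  \]
  The first two rows use~\eqref{r:EZ} and~\eqref{r:OE}. In the other rows we
  apply~\eqref{r:ZO} to the third column. We then use~\eqref{r:demote} in the fifth row,
  \eqref{r:demote} and~\eqref{r:detach} in the sixth, and Lemma~\ref{lemma:evaluation} in
  the rest.
\end{proof}

For $n \geq 1$ we put $\langle n \rangle = O \Lead(\code{n})\,Z$, and we put
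$\langle 0 \rangle = 1_X$.

\begin{lemma} \label{lemma:normal-forms}
  The irreducible diagrams $X \Rightarrow X$ are exactly the $\langle n \rangle$ for
  $n \in \N$, and these are pairwise distinct. Moreover
  $\langle m \rangle \langle n \rangle \reds \langle m * n \rangle$.
\end{lemma}

\begin{proof}
  No rule has an occurrence in $\langle n \rangle$, and these diagrams have different
  sequences on wire 3. Conversely, let $\phi : X \Rightarrow X$ be irreducible and not the
  identity. By the types it begins with $O$ and ends with $Z$. As~\eqref{r:ZO} does not
  apply, it contains no other $O$ or $Z$, so $\phi = O\,S\,Z$ for a segment $S$ with
  codomain $Y$. By~\eqref{r:OZ} this segment is not empty. By~\eqref{r:OF}, \eqref{r:OD}
  and~\eqref{r:Oa} it begins with a leader. Being irreducible, it is then equal to
  $\Lead(\code{n})$ for some $n$, by Lemma~\ref{lemma:evaluation}. Finally $n \neq 0$
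  by~\eqref{r:OE}.

  The last claim is clear if $m$ or $n$ is $0$. Otherwise, \eqref{r:ZO} and
  Lemma~\ref{lemma:evaluation} give
  \[
    \langle m \rangle \langle n \rangle \to
    O \Lead(\code{m})\,E \Lead(\code{n})\,Z \reds O \Lead(\code{m*n})\,Z .
  \]
  If $m * n \neq 0$ this is $\langle m*n \rangle$. If $m*n = 0$ it is $O\,E\,Z$, which
  reduces to $1_X$ by~\eqref{r:OE} and~\eqref{r:OZ}.
\end{proof}

\section{Word problem} \label{sec:word-problem}

\begin{thm} \label{thm:main}
  For a monoid $M$, the following are equivalent:
  \begin{enumerate}
  \item $M$ is computable;
  \item $M \cong \End(X)$ for a 1-morphism $X$ in a 2-category with a finite convergent
    presentation.
  \end{enumerate}
  In particular, a finitely generated monoid has a decidable word problem if and only if
  it satisfies the second condition.
\end{thm}

\begin{proof}
  Lemma~\ref{lemma:easy} gives one direction. If $M$ is finite, we take a single wire $X$
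  with one generating 2-cell for each element other than the unit, and the multiplication
  table as rules. If $M = (\N,*,0)$, the presentation of Sections~\ref{sec:signature}
  and~\ref{sec:rules} is convergent by Lemmas~\ref{lemma:termination}
  and~\ref{lemma:confluence}. The elements of $\End(X)$ then correspond to the irreducible
  diagrams $X \Rightarrow X$. By Lemma~\ref{lemma:normal-forms}, the map
  $n \mapsto \langle n \rangle$ is an isomorphism $M \to \End(X)$.
\end{proof}

The theorem applies to Squier's counterexamples, and also to monoids which are not
finitely presented, such as $\mathbb{Z} \wr \mathbb{Z}$, or not finitely generated, such as
$(\mathbb{Q},+)$. It carries over to the other planar structures.

\begin{cor}
  Every computable monoid is the endomorphism monoid of an object in a strict monoidal
  category with a finite convergent presentation. It is also the monoid of globular 2-cells
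  on a horizontal morphism in a double category with a finite convergent presentation.
\end{cor}

\begin{proof}
  For the first claim, we identify the objects $0,1,2,3$. A word of types then splits into
  maximal factors along which the wire number increases by one at each step. Each letter and
  each rule acts inside one such factor and preserves the wire numbers. A morphism of the
  free monoidal category is therefore a tuple of our diagrams, and it is rewritten
  componentwise. This preserves convergence and does not change $\End(X)$.

  For the second claim, we regard the signature as a double signature with no generating
  vertical morphisms. The free double category on it has the same 2-cells as the free
  2-category, and hence the same rewriting steps.
\end{proof}

For words, the confluence of a finite terminating system is decidable, because there are
finitely many overlaps to check. \citet{no} showed that this fails for rewriting modulo
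commutation. Our construction gives a direct proof that it fails for string diagrams.

\begin{cor}
  No algorithm decides whether a finite terminating presentation of a 2-category is
  confluent.
\end{cor}

\begin{proof}
  For $j \geq 1$, define an operation $*_j$ with unit $0$ as follows. For $m, n \geq 1$,
  let $m *_j n$ be $m + 2n$ if the $j$-th Turing machine halts on the empty tape within
  $m+n$ steps, and $m+n$ otherwise. Apply Lemma~\ref{lemma:davis} once, to the function
  $(j,m,n) \mapsto m *_j n$. For each $j$, build the presentation above from this one
  machine, with the rule for $h_0$ replaced by $h_0 \to \mk\,z_0\,(1^-)^j B^-$. All our
  lemmas hold for $*_j$ with the same proofs, so this presentation terminates.

  If the $j$-th machine does not halt, then $*_j$ is addition and the presentation is
  confluent. If it halts, take $a$ larger than its running time. By
  Lemma~\ref{lemma:normal-forms}, the diagram
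  $\langle a \rangle \langle a \rangle \langle a \rangle$ reduces both to
  $\langle 5a \rangle$ and to $\langle 7a \rangle$, which are distinct and irreducible.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have shown that finite convergent rewriting of string diagrams solves the word problem of
every monoid for which it can be solved at all.

Associativity was used in a single case of Lemma~\ref{lemma:confluence}, the one shown in
Figure~\ref{fig:overlap}. This case involves two fixed rules, but it stands for infinitely
many overlaps, one for each choice of the data between the two redexes. Squier's finiteness
condition comes from the finite number of overlaps in a string rewriting system. Here a single
family of overlaps carries the whole associativity law of an arbitrary computable monoid.

Two questions are left open. First, our presentation uses both auxiliary 1-morphisms and the
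commutation of cells on different wires. We do not know whether the latter can be avoided.
Doing so would answer the embedding question for string rewriting recalled in the introduction.
Second, we have only treated monoids. Does every finitely generated 2-category, or double
category, with a decidable word problem embed in one with a finite convergent presentation? A
construction along our lines would have to merge blocks horizontally as well as vertically.

\end{document}
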